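\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Pres}{\mathbb P}
\newcommand{\vv}{\mathbf v}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dee}{\,\mathrm d}
\newcommand{\given}{{\upharpoonleft}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Exact capacities of conformal limit sets]{Exact capacities of the prime Cantor set and other conformal limit sets}
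\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal measure of a limit set is often neither a Hausdorff measure nor a packing measure. We prove that it is the limit of the Riesz equilibrium measures of the set, as the exponent $t$ increases to the dimension $\delta$. This holds for all regular continued fraction Cantor sets, all geometrically finite Kleinian groups, and all geometrically finite or topological Collet--Eckmann rational maps. We then find the rate at which the capacity $C_t$ vanishes. On the \textsf{prime Cantor set}, $C_t/(\delta-t)$ converges to a positive and finite multiple of the conformal measure, with no hypothesis on prime gaps. For Kleinian groups we determine the order of $C_t$ in every geometrically finite case. It has a phase transition when $\delta$ is two thirds of the maximal cusp rank.
\end{abstract}

\maketitle

A conformal measure is built from a dynamical system, and a basic problem is to recover it from the metric of the limit set alone. Sullivan \cite{Sullivan} did this for a geometrically finite Kleinian group by means of Hausdorff or packing measure, unless the dimension lies strictly between the smallest and largest cusp ranks. In that case both constructions fail, and Simmons \cite{Simmons} showed that no sufficiently regular dimension function repairs them.\footnote{Ala-Mattila \cite{AlaMattila} recovered the Patterson--Sullivan measure of a geometrically finite group from the limit set by modifying the covering and packing constructions. That method is different from the one used here.} The same difficulty arises for the \textsf{prime Cantor set} $\Lambda_P$, the set of irrationals in $(0,1)$ all of whose partial quotients are prime. Mauldin and Urba\'nski \cite{MU99} found that its Hausdorff measure vanishes and its packing measure is infinite, and asked for a dimension function giving a positive and finite measure. Das and Simmons \cite{DasSimmons} ruled out all sufficiently regular Hausdorff dimension functions. They also found an exact packing dimension function for the conformal measure, assuming a conjecture of Cram\'er type.

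We show that Riesz capacity, the other classical way of measuring a thin set, solves the recovery problem in all of these cases. Equilibrium measures were known to converge at the critical exponent for a class of rectifiable sets, by Calef and Hardin \cite{CalefHardin}, and for strongly separated self-similar sets, by Calef \cite{Calef}. Fan and Laugesen \cite{FanLaugesen} found the decay rate of the capacity for the first class, and a one-sided estimate for the second. In those works the Hausdorff measure is positive and finite and serves as the reference measure. For our main examples it is zero.

\section{Main theorems}

The remaining definitions are collected in Section \ref{sectionprelim}. Let $K\subset\R^d$ be a compact set of Hausdorff dimension $\delta>0$. For $0<t<\delta$, the \textsf{equilibrium measure} $\nu_t$ is the probability measure on $K$ that minimizes the energy
\[
I_t(\nu)\df\iint|x-y|^{-t}\dee\nu(x)\dee\nu(y),
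\]
and the \textsf{capacity} of $K$ is $C_t(K)\df1/I_t(\nu_t)$. We call a conformal iterated function system (IFS) with limit set $\Lambda$ \textsf{admissible} if it satisfies the strong open set condition and $\dim_H(\overline\Lambda\setminus\Lambda)<\dim_H(\Lambda)$. The Gauss IFS of every digit set is admissible.

\begin{theorem}
\label{theoremlimit}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $K$ is the closure of the limit set of a regular admissible conformal IFS, and $\mu$ is its conformal measure.
\item[(ii)] $K$ is the limit set of a nonelementary geometrically finite Kleinian group, and $\mu$ is its Patterson--Sullivan measure.
\item[(iii)] $K$ is the Julia set, in the chordal metric, of a geometrically finite or topological Collet--Eckmann rational map, and $\mu$ is its $\delta$-conformal measure.
\end{itemize}
Then $\nu_t\to\mu$ weakly as $t\nearrow\delta$.
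\end{theorem}

\begin{corollary}
\label{corollarylipschitz}
Let $(K_1,\mu_1)$ and $(K_2,\mu_2)$ be as in Theorem \ref{theoremlimit}. If $f:K_1\to K_2$ is an $L$-bi-Lipschitz homeomorphism, then $L^{-2\delta}\mu_2\leq f_*\mu_1\leq L^{2\delta}\mu_2$.
\end{corollary}

The rate at which $C_t(K)$ tends to zero takes the place of an exact dimension function. For the prime Cantor set this rate is linear.

\begin{theorem}
\label{theoremprime}
Let $\delta$ and $\mu_P$ be the dimension and the conformal measure of $\Lambda_P$. There exists $0<\kappa<\infty$ such that for every compact set $F\subset\overline{\Lambda_P}$,
\[
\lim_{t\nearrow\delta}\frac{C_t(F)}{\delta-t}=\kappa\,\mu_P(F).
\]
\end{theorem}

For $s>0$ and $A\subset\R^d$, let
\[
\RR^s(A)\df\lim_{\epsilon\searrow0}\ \inf\ \sum_i\limsup_{t\nearrow s}\frac{C_t(F_i)}{s-t},
\]
where the infimum is over countable covers of $A$ by compact sets $F_i$ of diameter at most $\epsilon$. By Carath\'eodory's construction $\RR^s$ is a Borel measure. Like Hausdorff measure, it satisfies $\RR^s(f(A))\leq L^s\RR^s(A)$ for every $L$-Lipschitz map $f$.

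\begin{corollary}
We have $\RR^\delta\given\Lambda_P=\kappa\mu_P$. In particular $0<\RR^\delta(\Lambda_P)<\infty$.
\end{corollary}
\begin{proof}
For $A\subset\Lambda_P$ we may take $F_i\subset\overline{\Lambda_P}$, and then the sum equals $\kappa\sum_i\mu_P(F_i)$. For Borel $A$ its infimum is $\kappa\mu_P(A)$, since $\mu_P$ is outer regular and has no atoms.
\end{proof}

Theorem \ref{theoremprime} comes from a general formula involving the \textsf{order-two density} of Bedford and Fisher \cite{BedfordFisher},
\[
\Theta(x)\df\lim_{T\to\infty}\frac1T\int_0^Te^{\delta u}\mu\big(B(x,e^{-u})\big)\dee u.
\]

\begin{theorem}
\label{theoremIFS}
Let $K$ and $\mu$ be as in Theorem \ref{theoremlimit}(i), and suppose that the IFS is strongly regular. Then $\Theta(x)$ exists and equals a constant $\Theta\in(0,\infty]$ for $\mu$-a.e.\ $x$, and
\begin{equation}
\label{residue}
\lim_{t\nearrow\delta}\frac{C_t(F)}{\delta-t}=\frac{\mu(F)}{\delta\Theta}\quad\text{for every compact set }F\subset K.
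\end{equation}
For a strongly regular Gauss IFS with digit set $E$, we have $\Theta<\infty$ if and only if the series
\begin{equation}
\label{series}
\sum_{\substack{a,b\in E\\a<b}}\frac1{\big(ab(b-a)\big)^\delta}
\end{equation}
converges.
\end{theorem}

\begin{remark*}
For the primes, \eqref{series} converges because $\delta$ is slightly larger than $2/3$ (Lemma \ref{lemmatwothirds}).\footnote{The value $\delta\approx0.657$ quoted in the preprint \cite{DasSimmons} appears to be a misprint for $0.675$.} For the odd primes we have $1/2<\delta<2/3$, and \eqref{series} diverges by the prime number theorem.
\end{remark*}

For Kleinian groups we find the order of the capacity on both sides of the corresponding threshold.

\begin{theorem}
\label{theoremKleinian}
Let $K$ and $\mu$ be as in Theorem \ref{theoremlimit}(ii). Let $k$ be the maximal rank of a cusp, with $k=0$ if there are no cusps. If $\delta>2k/3$, then \eqref{residue} holds with $0<\Theta<\infty$. Otherwise, as $\eta\searrow0$,
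\[
C_{\delta-\eta}(K)\asymp\begin{cases}\eta/\log(1/\eta)&\text{if }\delta=2k/3,\\[2pt]\eta^{(k-\delta)/(2\delta-k)}&\text{if }\delta<2k/3.\end{cases}
\]
\end{theorem}

\begin{remark*}
The exponent $(k-\delta)/(2\delta-k)$ is the one in Stratmann's conjectured Hausdorff dimension function, which was refuted in \cite{Simmons}.
\end{remark*}

These theorems replace dimension functions by capacities. They do not remove the conjecture on prime gaps from the packing theorem of \cite{DasSimmons}. We also do not determine the order of $C_t(K)$ for an IFS with $\Theta=\infty$.

\section{Preliminaries and notation}
\label{sectionprelim}

\begin{convention}
We write $A\lesssim B$ if $A/B$ is bounded above, and $A\asymp B$ if also $B\lesssim A$. Implied constants, and constants named $c$ or $C$, may depend on the dynamical system. Balls are closed, and $N(D,r)$ is the closed $r$-neighborhood of $D$.
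\end{convention}

\begin{convention}
Measures are finite and Borel, and $\|\lambda\|$ is the mass of $\lambda$. We always write $\eta\df\delta-t$. Limits in $t$ are taken as $t\nearrow\delta$.
\end{convention}

{\bf Capacities.} Let $0<t<d$; we can always enlarge $d$ so that $\delta<d$. The \textsf{potential} of a measure $\lambda$ is $U_t^\lambda(x)\df\int|x-y|^{-t}\dee\lambda(y)$. The capacity of a Borel set $A$ is
\begin{equation}
\label{variational}
C_t(A)=\sup\{2\|\lambda\|-I_t(\lambda):\lambda\text{ has compact support in }A\}.
\end{equation}
We use the following standard facts \cite[Chapters I--III]{Landkof}, \cite[Chapters 8--9]{Mattila}.
\begin{itemize}
\item[(P1)] Each compact set $F$ carries a measure $\lambda_F$ with $\|\lambda_F\|=I_t(\lambda_F)=C_t(F)$, whose potential is at most $1$ on its support and at most $2^t$ everywhere. We have $\lambda_K=C_t(K)\nu_t$.
\item[(P2)] $\big(\int U_t^\lambda\dee\lambda'\big)^2\leq I_t(\lambda)I_t(\lambda')$.
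\item[(P3)] $C_t$ is countably subadditive. If $F$ is compact and $g$ is $L$-Lipschitz on $F$, then $C_t(g(F))\leq L^tC_t(F)$.
\item[(P4)] $C_t(F)>0$ if $F$ is compact and $t<\dim_H(F)$, and $C_t(A)=0$ if $\HH^t$ is $\sigma$-finite on $A$.
\end{itemize}
By \eqref{variational} and (P1), for $y>0$ we have
\begin{gather}
C_t(F)\geq\lambda(F)/y\quad\text{if $F$ is compact and $U_t^\lambda\leq y$ on $F$},\label{caplower}\\
C_t(\{U_t^\lambda>y\})\leq2^t\|\lambda\|/y.\label{capupper}
\end{gather}
Let $Z_\lambda(x,u)\df e^{\delta u}\lambda(B(x,e^{-u}))$. For $0<t\leq\delta$ and $0<T\leq\infty$, Fubini's theorem gives
\begin{equation}
\label{fubini}
\int\max(|x-y|,e^{-T})^{-t}\dee\lambda(y)=t\int_{-\infty}^Te^{-\eta u}Z_\lambda(x,u)\dee u,
\end{equation}
and the range $u<0$ contributes at most $\|\lambda\|$. We abbreviate
\[
Z\df Z_\mu,\qquad V(x,T)\df\int_0^TZ(x,u)\dee u.
\]
By the density theorem for Hausdorff measure \cite[Theorem 6.9]{Mattila}, $\HH^\delta$ is $\sigma$-finite on the set where $\limsup_{u\to\infty}Z(x,u)>0$. Hence
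\begin{equation}
\label{polar}
C_\delta(K)=0\quad\text{if }\limsup_{u\to\infty}Z(x,u)>0\text{ for all but countably many }x\in K.
\end{equation}

{\bf Iterated function systems.} Let $X\subset\R^d$ be a compact set which is the closure of its interior $X^\circ$. Let $(\phi_a)_{a\in E}$ be a \textsf{conformal IFS} on $X$ in the sense of \cite[Chapter 4]{MU03}, where $E$ is countable and $\#E\geq2$. For a finite word $\omega$, let $\phi_\omega$ be the corresponding composition, and let
\[
[\omega]\df\phi_\omega(X),\qquad r_\omega\df\sup_X|\phi_\omega'|.
\]
The \textsf{limit set} $\Lambda$ consists of the points $\bigcap_n[\omega_1\cdots\omega_n]$ with $\omega\in E^\N$. The \textsf{strong open set condition} says that $\Lambda\cap X^\circ\neq\emptyset$. The \textsf{pressure} is $\Pres(s)\df\lim_n\frac1n\log\sum_{|\omega|=n}r_\omega^s$. We need the following properties \cite{MU96,MU03}.
\begin{itemize}
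\item[(I1)] The sets $\phi_a(X^\circ)$ are disjoint open subsets of $X^\circ$, and $r_\omega\lesssim e^{-c|\omega|}$.
\item[(I2)] For distinct $x,y\in X$ we have $|\phi_\omega(x)-\phi_\omega(y)|/|x-y|\asymp|\phi_\omega'(y)|\asymp r_\omega$. The ratio of the first two quantities tends to $1$ as $|x-y|\to0$, uniformly in $\omega$.
\item[(I3)] $\delta\df\dim_H(\Lambda)=\inf\{s:\Pres(s)<0\}>0$, and $\HH^\delta(\Lambda)<\infty$.
\item[(I4)] The IFS is called \textsf{regular} if $\Pres(\delta)=0$. This holds if and only if $\Lambda$ carries a probability measure $\mu$ such that
\begin{equation}
\label{conformal}
\mu(A)=\sum_{a\in E}\int_{\phi_a^{-1}(A)}|\phi_a'|^\delta\dee\mu\quad\text{for all Borel sets }A.
\end{equation}
This \textsf{conformal measure} is unique. Distinct cylinders of the same length meet in null sets, and $\mu([\omega])\asymp r_\omega^\delta$. The shift map $\sigma$, which is defined $\mu$-a.e., preserves an ergodic probability measure $\mu^*\asymp\mu$.
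\end{itemize}
The IFS is \textsf{strongly regular} if $\sum_ar_a^s<\infty$ for some $s<\delta$. This implies regularity.

The \textsf{Gauss IFS} of $E\subset\N$ consists of the maps $\phi_a(x)=1/(a+x)$ on $X=[0,1]$. Here $\overline\Lambda\setminus\Lambda$ consists of rationals, and $r_\omega=q_\omega^{-2}$, where $q_\omega$ is the denominator of $\phi_\omega(0)$. A Gauss IFS with $\delta>1/2$ is strongly regular.

{\bf Kleinian groups.} Let $G$ be a nonelementary geometrically finite group acting on the unit ball of $\R^d$, with limit set $K$. Fix a $G$-invariant family of disjoint open horoballs $H_p$, centered at the parabolic points and not containing $0$. Let $k_p$ be the rank of $p$, and let $\ell_p$ be the hyperbolic distance from $0$ to $H_p$. For $x\in H_p$, let $k(x)\df k_p$ and let $b(x)$ be the hyperbolic distance from $x$ to $\partial H_p$. Both functions are zero outside the horoballs. For $\xi\in K$, let $\xi_u$ be the point at hyperbolic distance $u$ from $0$ on the ray to $\xi$. We call $(\xi,u)$ \textsf{thick} if $\xi_u$ lies in no horoball. In that case $\xi_u$ is within a bounded distance of $G(0)$.
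\begin{itemize}
\item[(G1)] \cite{Sullivan} We have $\delta>k/2$. There is a unique probability measure $\mu$ on $K$ with $\mu(g(A))=\int_A|g'|^\delta\dee\mu$ for all $g\in G$ and all Borel sets $A$. It has no atoms.
\item[(G2)] \cite[Theorem 2]{StratmannVelani} For $\xi\in K$ and $u\geq0$ we have $Z(\xi,u)\asymp e^{(k(\xi_u)-\delta)b(\xi_u)}$. In particular $\mu$ is doubling.
\item[(G3)] \cite[Theorem 3]{StratmannVelani} If $k>0$ and $T$ is large, then $\sum e^{-\delta\ell_p}\asymp T$, where the sum is over those $p$ with $k_p=k$ and $\ell_p\leq T$.
\item[(G4)] \cite{Sullivan}, see also \cite{KelmerOh}. The Bowen--Margulis--Sullivan measure $m$ is finite, and it is invariant and ergodic for the geodesic flow. Moreover $m(\{b>R\})\lesssim e^{-(2\delta-k)R}$, where $b$ is evaluated at the base point.
\end{itemize}
We normalize $m$ to have mass $1$. Its lift to the ball is locally comparable to $\mu\times\mu\times\mathrm{Leb}$, in the coordinates given by the two endpoints and time.

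\section{Results for compact sets}

Throughout this section $K\subset\R^d$ is an arbitrary compact set of dimension $\delta>0$. When its capacity is small, separated parts of $K$ hardly interact. Indeed, let $F,F'\subset K$ be compact sets at distance at least $\rho>0$. Testing \eqref{variational} with $\lambda_F+\lambda_{F'}$ gives
\begin{equation}
\label{additive}
C_t(F)+C_t(F')\leq C_t(K)+2\rho^{-t}C_t(K)^2.
\end{equation}
Calef \cite{Calef} splits the energy in a related way over the cylinders of a self-similar set.

\begin{lemma}
\label{lemmaratio}
Suppose that $C_\delta(K)=0$, and that $\nu_t\to\nu$ along a sequence $t\nearrow\delta$. Then along this sequence, for every compact set $F\subset K$,
\[
\nu(\Int_KF)\leq\liminf\frac{C_t(F)}{C_t(K)}\leq\limsup\frac{C_t(F)}{C_t(K)}\leq\nu(F).
\]
\end{lemma}
\begin{proof}
For each $M$, the kernels $\min(M,|x-y|^{-t})$ are continuous and converge uniformly on $K\times K$. Thus $\liminf I_t(\nu_t)\geq I_\delta(\nu)=\infty$, which means that $C_t(K)\to0$.

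Applying \eqref{caplower} to $\lambda_K$ on the intersection of $F$ with its support gives
\begin{equation}
\label{restrict}
C_t(F)\geq C_t(K)\nu_t(F).
\end{equation}
This proves the first inequality. For the last one, let $F'=\{x\in K:\dist(x,F)\geq\rho\}$. By \eqref{additive}, and by \eqref{restrict} applied to $F'$,
\[
\frac{C_t(F)}{C_t(K)}\leq1-\nu_t(F')+o(1)\leq\nu_t(N(F,\rho))+o(1).
\]
Take the limsup and then let $\rho\searrow0$.
\end{proof}

Let $O\subset K$ be relatively open, and let $f:O\to K$ be a homeomorphism onto its image. We call $f$ \textsf{conformal} if there is a continuous function $|f'|>0$ on $O$ such that $|f(x)-f(y)|/|x-y|\to|f'(z)|$ as $x,y\to z\in O$.

\begin{theorem}
\label{theoremsymmetry}
Let $K$ and $\nu$ be as in Lemma \ref{lemmaratio}.
\begin{itemize}
\item[(i)] If $F\subset K$ is compact and $g:F\to K$ is $L$-Lipschitz, then $\nu(\Int_Kg(F))\leq L^\delta\nu(F)$.
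\item[(ii)] If $f:O\to K$ is conformal, then $\nu(f(A))\geq\int_A|f'|^\delta\dee\nu$ for all Borel sets $A\subset O$. Equality holds if $f(O)$ is relatively open in $K$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lemmaratio} and (P3).

For (ii), fix $\epsilon>0$. After partitioning $A$, we may assume that both $|f'|$ and the ratios $|f(x)-f(y)|/|x-y|$ lie in an interval $[c,(1+\epsilon)c]$ throughout $O$. Suppose first that $A$ is compact, and let $A_\rho=K\cap N(A,\rho)$, which is contained in $O$ for small $\rho$. Applying (i) to $f^{-1}$ on $f(A_\rho)$ gives $c^\delta\nu(A)\leq\nu(f(A_\rho))$. Letting $\rho\searrow0$, we get
\[
\nu(f(A))\geq c^\delta\nu(A)\geq(1+\epsilon)^{-\delta}\int_A|f'|^\delta\dee\nu.
\]
This extends to Borel sets by inner regularity, and $\epsilon$ was arbitrary. If $f(O)$ is relatively open, then the same inequality for $f^{-1}$ gives equality.
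\end{proof}

To find the rate of decay we fix a probability measure $\mu$ on $K$ and make two assumptions. Both will be verified for strongly regular IFSes and for geometrically finite groups.

\begin{assumption}
\label{assumptioncover}
There exist $0<s<\delta$ and $C$ with the following property. Let $D\subset K$ be Borel and let $T\geq1$. Then, apart from a set of dimension at most $s$, the set $D$ is covered by countably many sets $g_i(F_i)$, where $F_i\subset K$ is compact, $g_i$ is $r_i$-Lipschitz, and
\[
\sum_ir_i^\delta\leq C\mu\big(N(D,e^{-T})\big),\qquad\sum_ir_i^s\leq e^{CT}.
\]
\end{assumption}

\begin{assumption}
\label{assumptiondensity}
There exists $\Theta\in(0,\infty]$ such that $V(x,T)/T\to\Theta$ for $\mu$-a.e.\ $x$.
\end{assumption}

The first assumption lets us discard sets that have small measure at the scale $e^{-L/\eta}$.

\begin{lemma}
\label{lemmadiscard}
Suppose that Assumption \ref{assumptioncover} holds. For each $L\geq1$ there exists $C_L$ such that for all small $\eta$ and all Borel sets $D\subset K$,
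\[
C_t(D)\leq C_L\,\mu\big(N(D,e^{-L/\eta})\big)^{1/2}\,C_t(K).
\]
\end{lemma}
\begin{proof}
Take $T=L/\eta$, and let $\theta=\eta/(\delta-s)\leq1/2$. By (P3) and (P4) we have $C_t(D)\leq C_t(K)\sum_ir_i^t$. By H\"older's inequality,
\[
\sum_ir_i^t\leq\Big(\sum_ir_i^\delta\Big)^{1-\theta}\Big(\sum_ir_i^s\Big)^\theta\lesssim\mu\big(N(D,e^{-T})\big)^{1/2}e^{CL/(\delta-s)}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{propositionresidue}
Assumptions \ref{assumptioncover} and \ref{assumptiondensity} imply \eqref{residue}.
\end{proposition}
\begin{proof}
If a measure $\lambda$ has order-two density $\Theta$ at $x$, then integration by parts gives\footnote{This link between order-two densities and Riesz potentials is due to Z\"ahle and Hinz; see \cite[Section 2]{Calef}.}
\begin{equation}
\label{abel}
\eta\int_0^{L/\eta}e^{-\eta u}Z_\lambda(x,u)\dee u\to(1-e^{-L})\Theta\qquad(0<L\leq\infty).
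\end{equation}
In particular $\eta U_t^\mu\to\delta\Theta$ almost everywhere, by \eqref{fubini}.

Fix $\epsilon>0$. If $\Theta=\infty$, let $K'=K$. If $\Theta<\infty$, let
\[
K'=\{x\in K:\eta U_t^\mu(x)\leq\delta\Theta+\epsilon\text{ for all }\eta\leq\eta_0\},
\]
with $\eta_0$ so small that $\mu(K')>1-\epsilon$. This set is compact because potentials are lower semicontinuous. When $\Theta<\infty$, applying \eqref{caplower} to $F\cap K'$ and letting $\epsilon\searrow0$ gives
\begin{equation}
\label{liminf}
\liminf C_t(F)/\eta\geq\mu(F)/(\delta\Theta)\quad\text{for all compact }F\subset K.
\end{equation}
When $\Theta=\infty$ this is trivial.

Next we bound $C_t(K)$ from above. Let $\lambda=\mu\given K'$, fix $1\leq L<\infty$ and $0<y<(1-e^{-L})\delta\Theta$, and let
\[
D_t\df\{x\in K:\eta U_t^\lambda(x)\leq y\}.
\]
By the Lebesgue--Besicovitch density theorem, $\lambda$ has order-two density $\Theta$ at $\mu$-a.e.\ $x\in K'$. Fix such an $x$. If $|x'-x|\leq e^{-2L/\eta}$, then for all $z$,
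\[
|x'-z|\leq(1+e^{-L/\eta})\max(|x-z|,e^{-L/\eta}).
\]
So by \eqref{fubini} and \eqref{abel}, once $\eta$ is small every such $x'$ satisfies $\eta U_t^\lambda(x')>y$. It follows that $\limsup\mu(N(D_t,e^{-2L/\eta}))\leq\epsilon$. Lemma \ref{lemmadiscard} then gives, for small $\eta$,
\[
\big(1-C_{2L}\sqrt{2\epsilon}\big)C_t(K)\leq C_t(K\setminus D_t).
\]
If $\Theta=\infty$, the right side is at most $2^t\eta/y$ by \eqref{capupper}. If $\Theta<\infty$, then for compact $F\subset K\setminus D_t$ we have by (P2)
\[
\Big(\frac y\eta C_t(F)\Big)^2\leq\Big(\int U_t^\lambda\dee\lambda_F\Big)^2\leq\frac{\delta\Theta+\epsilon}\eta\,C_t(F),
\]
so the right side is at most $\eta(\delta\Theta+\epsilon)/y^2$. Now let $\epsilon\searrow0$, then $y\nearrow(1-e^{-L})\delta\Theta$, and then $L\to\infty$. In both cases we obtain $\limsup C_t(K)/\eta\leq1/(\delta\Theta)$.

Finally, let $F\subset K$ and $F'\subset K\setminus F$ be compact. By \eqref{additive}, and by \eqref{liminf} applied to $F'$,
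\[
\limsup C_t(F)/\eta\leq(1-\mu(F'))/(\delta\Theta).
\]
Letting $\mu(F')\nearrow1-\mu(F)$ completes the proof.
\end{proof}

\section{Results for conformal IFSes}

In this section the IFS is admissible and $K=\overline\Lambda$. By (I3) and (P4), $\dim_H(K)=\delta$ and $C_\delta(K)=0$.

The open set $\phi_\omega(X^\circ)$ misses every other cylinder of length $|\omega|$. Hence $\Lambda\cap\phi_\omega(X^\circ)=\phi_\omega(\Lambda\cap X^\circ)$, and the same identity holds for $K$. So by Theorem \ref{theoremsymmetry}, every accumulation point $\nu$ of $(\nu_t)$ satisfies
\begin{equation}
\label{subconformal}
\nu(\phi_\omega(A))\geq\int_A|\phi_\omega'|^\delta\dee\nu\quad\text{for }A\subset K,\text{ with equality if }A\subset K\cap X^\circ.
\end{equation}
The remaining issue is that mass could escape to $K\setminus\Lambda$ or to the boundaries of the cylinders.

\begin{proposition}
\label{propositionescape}
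If the IFS is regular, then $\nu=\mu$.
\end{proposition}
\begin{proof}
By the strong open set condition there is a word $\tau$ with $[\tau]\subset X^\circ$. Let $n=|\tau|$ and
\[
W\df(K\cap X^\circ)\setminus\bigcup_{|\omega|=n}\phi_\omega(X^\circ).
\]
The sets $\phi_\omega(W)$ with $|\omega|\in n\N$ are pairwise disjoint. For incomparable words this is (I1), and for comparable words it follows from the definition of $W$. Thus \eqref{subconformal} gives $\nu(W)\sum_{|\omega|\in n\N}r_\omega^\delta\lesssim1$. The series diverges by (I4), so $\nu(W)=0$. Since $\phi_\tau(K\setminus X^\circ)\subset W$, the inequality in \eqref{subconformal} shows that $\nu(K\setminus X^\circ)=0$ as well.

Therefore $\nu$ is carried by the disjoint union of the sets $\phi_a(K\cap X^\circ)$. By the equality in \eqref{subconformal}, it satisfies \eqref{conformal}. Iterating, we see that $\nu$ is carried by $\bigcap_j\bigcup_{|\omega|=j}\phi_\omega(X^\circ)\subset\Lambda$. So $\nu=\mu$ by uniqueness.
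\end{proof}

\begin{remark*}
For an irregular Gauss IFS all of the mass does escape: $\nu$ is carried by the rationals. Indeed, $\nu\given\Lambda$ satisfies \eqref{conformal} by \eqref{subconformal}, so it vanishes by (I4).
\end{remark*}

The existence of order-two densities for finite systems goes back to \cite{BedfordFisher,Falconer}. We use the ergodic theorem in the same way.

\begin{proposition}
\label{propositionIFS}
If the IFS is strongly regular, then Assumptions \ref{assumptioncover} and \ref{assumptiondensity} hold. Moreover, $\Theta<\infty$ if and only if
\[
J\df\sum_{a\neq b}\int_{[a]}\int_{[b]}|x-y|^{-\delta}\dee\mu(y)\dee\mu(x)<\infty.
\]
\end{proposition}
\begin{proof}
Choose $\dim_H(K\setminus\Lambda)<s<\delta$ with $\sum_ar_a^s<\infty$. Given $T\geq1$, choose $n\lesssim T$ such that all cylinders of length $n$ have diameter at most $e^{-T}$. Cover $D\cap\Lambda$ by those sets $\phi_\omega(K)$ with $|\omega|=n$ that meet it. For these words we have $\sum r_\omega^\delta\lesssim\mu(N(D,e^{-T}))$ by (I4), and $\sum r_\omega^s\leq(\sum_ar_a^s)^n$. This is Assumption \ref{assumptioncover}.

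For $\mu$-a.e.\ $x$, let $x\given n$ denote the first $n$ letters of its coding. By strong regularity and the ergodic theorem, $-\frac1n\log r_{x\given n}$ converges a.e.\ to a constant $\chi\in(0,\infty)$. Let
\[
h_n(x)\df\int_{[x\given n]\setminus[x\given n+1]}|x-y|^{-\delta}\dee\mu(y),
\]
and let $h_n^\rho(x)$ be the same integral restricted to $|x-y|>\rho$. Fix $0<\epsilon<1$. Changing variables by $\phi_{x\given n}$ and using (I2), we find that $h_n\asymp h_0\circ\sigma^n$. We also find $j$ such that
\[
e^{-\epsilon}\,h_j\circ\sigma^n\leq h_{n+j}\leq e^\epsilon\,h_j\circ\sigma^n\quad\text{for all }n\geq0,
\]
and these inequalities hold for the integrands. In particular $A_j\df\int h_j\dee\mu^*\asymp J>0$.

By \eqref{fubini}, $\delta V(x,T)$ differs by at most $1$ from
\[
\Pi(x,T)\df\int\max(|x-y|,e^{-T})^{-\delta}\dee\mu(y).
\]
With $n_+=\lceil e^\epsilon T/\chi\rceil$, we have
\[
\Pi(x,T)\leq\sum_{n<n_+}h_n(x)+e^{\delta T}\mu([x\given n_+]),
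\]
and the last term tends to zero a.e. With $n_-=\lfloor e^{-\epsilon}T/\chi\rfloor$, we have $e^Tr_{x\given n_-}\to\infty$ a.e. So for fixed $\rho>0$ and large $T$,
\[
\Pi(x,T)\geq e^{-\epsilon}\sum_{n<n_-}h_j^\rho(\sigma^nx).
\]
Apply the ergodic theorem and let $\rho\searrow0$. For a.e.\ $x$, the lower and upper limits of $\Pi(x,T)/T$ then lie between $e^{-2\epsilon}A_j/\chi$ and $e^{2\epsilon}A_j/\chi$. As $\epsilon$ was arbitrary, the limit exists a.e.\ and is a positive constant, which is finite exactly when $J$ is.
\end{proof}

\section{Results for geometrically finite groups}

In this section $K$ and $\mu$ are as in Theorem \ref{theoremlimit}(ii). For a nonparabolic point $\xi\in K$ and $T\geq1$, let $u_T(\xi)$ be the least $u\geq T$ such that $(\xi,u)$ is thick. It exists because the ray to $\xi$ leaves every horoball that it enters. By (G2) and \eqref{polar}, it follows that $C_\delta(K)=0$. Fix $s\in(k/2,\delta)$.

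\begin{lemma}
\label{lemmaovershoot}
Suppose that the balls $B(\xi^i,r_i)$ are disjoint, where $r_i=e^{-u_T(\xi^i)}$. Then $\sum_ir_i^s\leq e^{CT}$.
\end{lemma}
\begin{proof}
By (G2), $\mu(B(\xi^i,r_i))\asymp r_i^\delta$. So the balls with $r_i=e^{-T}$ contribute $\lesssim e^{\delta T}$.

Now let $w\in\{T,T+1,\ldots\}$, and consider those $i$ with $w<u_T(\xi^i)\leq w+1$. The ray to $\xi^i$ lies in a single horoball $H_p$ during the time interval $[T,w]$. Thus $\ell_p\leq T$, and since $H_p$ is a Euclidean ball tangent to the sphere at $p$, we have $B(\xi^i,r_i)\subset B(p,Ce^{-w/2})$. The horoballs with $\ell_p\leq T$ are disjoint and have Euclidean radii $\gtrsim e^{-T}$, so there are $\lesssim e^{dT}$ of them. For each one, (G2) gives
\[
\mu\big(B(p,Ce^{-w/2})\big)\lesssim e^{CT}e^{-(2\delta-k)w/2}.
\]
These indices therefore contribute $\lesssim e^{CT}e^{(\delta-s)w}e^{-(\delta-k/2)w}=e^{CT}e^{-(s-k/2)w}$. Now sum over $w$.
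\end{proof}

We will use the following identities, valid for $g\in G$ and $x,y$ in the closed ball, the second one when $|x|=1$:
\begin{equation}
\label{mobius}
|g(x)-g(y)|^2=|g'(x)||g'(y)||x-y|^2,\qquad|g'(x)|=\frac{1-|g^{-1}(0)|^2}{|x-g^{-1}(0)|^2}\cdot
\end{equation}

\begin{proposition}
\label{propositionKleinian}
Assumptions \ref{assumptioncover} and \ref{assumptiondensity} hold. If $\delta>2k/3$, then $\Theta<\infty$.
\end{proposition}
\begin{proof}
By the $5r$-covering lemma, there are disjoint balls $B_i=B(\xi^i,r_i)$ as in Lemma \ref{lemmaovershoot}, centered in $D$, such that the balls $5B_i$ cover the nonparabolic points of $D$. Then $\sum_ir_i^\delta\asymp\sum_i\mu(B_i)\leq\mu(N(D,e^{-T}))$. Choose $g_i\in G$ with $g_i(0)$ within a bounded distance of $\xi^i_u$, where $u=u_T(\xi^i)$. By \eqref{mobius}, $|(g_i^{-1})'|\asymp1/r_i$ on $K\cap5B_i$, and $g_i$ is $Cr_i$-Lipschitz on $g_i^{-1}(K\cap5B_i)$. Together with Lemma \ref{lemmaovershoot}, this gives Assumption \ref{assumptioncover}.

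For the density we follow Fisher's idea \cite{Fisher} of reading the small scale structure from the geodesic flow. Let $\vv$ be a unit tangent vector with endpoints $\vv^\pm\in K$, and let $\vv_u$ be its image under the flow. Let $f_\vv$ be a M\"obius map onto the upper half-space that sends $\vv^-$ to $\infty$, $\vv^+$ to $0$, and the base point to height $1$. Let
\[
\Delta(\vv)\df\int_{|f_\vv|\leq1}|f_\vv'|^\delta\dee\mu>0.
\]
By (G1) this function is $G$-invariant. We may take $f_{\vv_u}=e^uf_\vv$. Let $\alpha=\log|f_\vv'(\vv^+)|$. Since $f_\vv$ is conformal at $\vv^+$, for each $\epsilon>0$ and all large $u$ we have
\[
e^{-2\delta\epsilon}Z(\vv^+,u+\alpha+\epsilon)\leq\Delta(\vv_u)\leq e^{2\delta\epsilon}Z(\vv^+,u+\alpha-\epsilon).
\]
So the ergodic theorem gives Assumption \ref{assumptiondensity}, with $\Theta=\int\Delta\dee m$. By (G2) and the ergodic theorem again, $\Theta\lesssim\int e^{\max(k-\delta,0)b}\dee m$. By (G4) this is finite if $k-\delta<2\delta-k$.
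\end{proof}

For the rest of this section suppose that $\delta\leq2k/3$, and let
\[
\beta\df\frac{k-\delta}{2\delta-k}\geq1,\qquad\varphi(T)\df\begin{cases}T\log T&\text{if }\beta=1,\\T^\beta&\text{if }\beta>1.\end{cases}
\]
The density $Z$ now has infinite mean along the flow. We will see that $\varphi(T)$ is the typical size of $V(\cdot,T)$, and that this typical size governs the capacity.

\begin{lemma}
\label{lemmalower}
$C_t(K)\gtrsim1/\varphi(1/\eta)$.
\end{lemma}
\begin{proof}
Let $H=e^{(k-\delta)b}$, so that $m(\{H>y\})\lesssim y^{-1/\beta}$ by (G4). Fix a compact set $Q$ of unit tangent vectors with endpoints in $K$, of positive measure for the lift of $m$. For $\vv\in Q$, the base point of $\vv_u$ stays within a bounded distance of $(\vv^+)_u$. So by \eqref{fubini} and (G2),
\[
U_t^\mu(\vv^+)\lesssim\sum_{n\geq0}e^{-\eta n}H(\vv_n).
\]
Let $y_n=M\eta^{-\beta}e^{\eta n}$, where $M$ is a large constant. By invariance, the set of $\vv$ such that $H(\vv_n)>y_n$ for some $n$ has measure $\lesssim\sum_ny_n^{-1/\beta}\lesssim M^{-1/\beta}$. Also, $\int\min(H,y)\dee m$ is $\lesssim\log y$ if $\beta=1$ and $\lesssim y^{1-1/\beta}$ if $\beta>1$. Hence, for fixed $M$,
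\[
\sum_{n\geq0}e^{-\eta n}\int\min(H,y_n)\dee m\lesssim\varphi(1/\eta).
\]
Choose $M$ large and apply Markov's inequality. We find that $U_t^\mu(\vv^+)\leq C\varphi(1/\eta)$ on half of $Q$. Thus the compact set $K\cap\{U_t^\mu\leq C\varphi(1/\eta)\}$ has $\mu$-measure $\gtrsim1$, and \eqref{caplower} applies.
\end{proof}

\begin{lemma}
\label{lemmasecondmoment}
There exists $c_0>0$ such that for all large $T$, the set
\[
S_T\df\{\xi\in K:V(\xi,2T)\geq c_0\varphi(T)\}
\]
has measure at least $c_0$.
\end{lemma}
\begin{proof}
Define $R$ by $e^{(2\delta-k)R}=T$, and let $j_0$ be a large constant. In the sums below, $p$ and $q$ run over the parabolic points of rank $k$ with $\ell_p,\ell_q\leq T$, while $i$ and $j$ run over the integers in $[j_0,R]$. Let
\[
B_{p,j}\df B(p,e^{-\ell_p-j}),\qquad Y\df\sum_{p,j}e^{(k-\delta)j}\one_{B_{p,j}}.
\]
By (G2), $\mu(B_{p,j})\asymp e^{-\delta\ell_p-(2\delta-k)j}$, and this also holds for $j=0$. So by (G3),
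\begin{equation}
\label{firstmoment}
\int Y\dee\mu\asymp T\sum_je^{(2k-3\delta)j}\asymp\varphi(T).
\end{equation}
If $\xi\in K\cap B_{p,j}$, then the rays to $\xi$ and $p$ stay within a bounded distance until time $\ell_p+j+1$. So if $j_0$ is large, then $\xi_u\in H_p$ for $\ell_p+j_0\leq u\leq\ell_p+j+1$, and $Z(\xi,u)\asymp e^{(k-\delta)j}$ for $u\in[\ell_p+j,\ell_p+j+1)$. For fixed $\xi$ these unit intervals are disjoint, since the horoballs are. Hence $V(\xi,2T)\gtrsim Y(\xi)$. By the Paley--Zygmund inequality, it remains to show that $\int Y^2\dee\mu\lesssim\varphi(T)^2$.

Expand $Y^2$ as a sum over $(p,j)$ and $(q,i)$. The terms with $p=q$ contribute $\lesssim e^{(k-\delta)R}\int Y\dee\mu\asymp T^\beta\varphi(T)$.

Suppose that $p\neq q$ and $\xi\in K\cap B_{p,j}\cap B_{q,i}$. By symmetry we may assume that the ray to $\xi$ visits $H_p$ first. Then $\ell_q+j_0>\ell_p+j$, and so $B_{q,0}\subset CB_{p,j}$. For each integer $n$, the balls $B_{q,0}$ with $n\leq\ell_q<n+1$ have bounded overlap, because their horoballs are disjoint and of comparable size. As $\mu$ is doubling, the points $q$ that occur with a given $(p,j)$ satisfy $\sum_qe^{-\delta\ell_q}\lesssim T\mu(B_{p,j})$. So the terms with $p\neq q$ contribute
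\[
\lesssim\sum_{p,j}e^{(k-\delta)j}\mu(B_{p,j})\cdot T\sum_ie^{(2k-3\delta)i},
\]
which is $\asymp\varphi(T)^2$ by \eqref{firstmoment}.
\end{proof}

\begin{lemma}
\label{lemmaupper}
$C_t(K)\lesssim1/\varphi(1/\eta)$.
\end{lemma}
\begin{proof}
We first copy $S_T$ to every thick scale. Let $(\xi,u)$ be thick, and choose $g\in G$ with $g(0)$ within a bounded distance of $\xi_u$. Since $\mu$ has no atoms, there is a constant $\rho>0$ such that all balls of radius $\rho$ have measure at most $c_0/2$. Let $S'=S_T\setminus B(g^{-1}(0),\rho)$. By \eqref{mobius}, we have $|g'|\asymp e^{-u}$ on $K\cap N(S',\rho/2)$, and
\[
g(S')\subset B(\xi,C_1e^{-u}),\qquad\mu(g(S'))\gtrsim e^{-\delta u}
\]
for a constant $C_1\geq1$. By conformality and doubling, $Z(g(x),u+w)\gtrsim Z(x,w)$ for all $x\in S'$ and $w\geq0$. So $V(\cdot,u+2T)\gtrsim\varphi(T)$ on $g(S')$. By doubling again, this persists at all points of $K$ within distance $2e^{-u-2T}$ of $g(S')$. Thus there is a constant $c_1>0$ such that the set
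\[
D\df\{x\in K:V(x,1/\eta)\leq c_1\varphi(T)\}
\]
has the following property.
\begin{itemize}
\item[($*$)] If $(\xi,u)$ is thick and $u+2T\leq1/\eta$, then $B(\xi,C_1e^{-u})\setminus N(D,e^{-u-2T})$ has measure $\gtrsim e^{-\delta u}$.
\end{itemize}

Let $M(v)\df\mu(N(D,e^{-v}))$, let $A$ be a large constant, and suppose that $T\leq v\leq1/(A\eta)$. Apply the $5r$-covering lemma to the balls $B(\xi,C_1e^{-u_{2v}(\xi)})$, where $\xi$ runs over the nonparabolic points of $K\cap N(D,e^{-2v})$. For large $T$ this gives disjoint balls $B(\xi^i,C_1r_i)\subset N(D,e^{-v})$ with
\[
\sum_ir_i^\delta\gtrsim M(2v)\geq M(Av).
\]
By Lemma \ref{lemmaovershoot}, those with $r_i<e^{-(A-2)v}$ contribute at most $e^{-(\delta-s)(A-2)v}e^{2Cv}$ to this sum. We fix $A$ so that this is at most $e^{-v}$. By ($*$), each of the other balls contains a set of measure $\gtrsim r_i^\delta$ that misses $N(D,e^{-Av})$. Therefore
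\[
M(v)-M(Av)\geq cM(Av)-Ce^{-v},
\]
where $c>0$ and $C$ do not depend on $T$, $v$ or $\eta$.

Now let $T=A^{-n}/\eta$ for a fixed integer $n$. Applying the last inequality $n$ times gives $M(1/\eta)\leq(1+c)^{-n}+o(1)$ as $\eta\searrow0$. By Lemma \ref{lemmadiscard} with $L=1$, we can fix $n$ so that $C_t(D)\leq C_t(K)/2$ for small $\eta$. On $K\setminus D$, \eqref{fubini} gives
\[
U_t^\mu\gtrsim V(\cdot,1/\eta)\gtrsim\varphi(T)\asymp\varphi(1/\eta).
\]
By \eqref{capupper}, we conclude that $C_t(K)\leq2C_t(K\setminus D)\lesssim1/\varphi(1/\eta)$.
\end{proof}

\section{Proofs of main theorems}

The only arithmetic input is the following estimate.

\begin{lemma}
\label{lemmatwothirds}
$\dim_H(\Lambda_P)>2/3$.
\end{lemma}
\begin{proof}
Let $A=\sum_pp^{-4/3}$ and $B=\sum_pp^{-7/3}$, where $p$ runs over the primes. The denominators of a continued fraction satisfy $q_1=a_1$ and
\[
q_i/q_{i-1}\leq a_i+1/a_{i-1}\leq a_i\exp\big(1/(a_{i-1}a_i)\big)\qquad(i\geq2).
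\]
Apply Jensen's inequality for independent digits that take the value $p$ with probability $p^{-4/3}/A$. This gives
\[
\sum_{|\omega|=n}q_\omega^{-4/3}\geq A^n\exp\big(-\tfrac43(n-1)(B/A)^2\big),
\]
so $\Pres(2/3)\geq\log A-\frac43(B/A)^2$.

For $0<x\leq0.4$ we have $x\leq\operatorname{artanh}(x)\leq x+0.37x^3$. By the Euler product, $\sum_p\operatorname{artanh}(p^{-z})=\log\zeta(z)-\frac12\log\zeta(2z)$ for $z>1$. Using
\[
\zeta(\tfrac43)>3.6,\quad\zeta(\tfrac83)<1.285,\quad\zeta(4)<1.083,\quad\zeta(\tfrac73)<1.416,\quad\zeta(\tfrac{14}3)>1.047,
\]
we get
\begin{align*}
A&\geq\log\zeta(\tfrac43)-\tfrac12\log\zeta(\tfrac83)-0.37\log\zeta(4)>1.125,\\
B&\leq\log\zeta(\tfrac73)-\tfrac12\log\zeta(\tfrac{14}3)<0.325.
\end{align*}
Hence $\Pres(2/3)>0.117-0.112>0$. The pressure is finite, convex and decreasing on $(1/2,\infty)$, so the lemma follows from (I3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremlimit}]
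By compactness, it suffices to show that every accumulation point $\nu$ of $(\nu_t)$ equals $\mu$. As in Sullivan's treatment of Hausdorff measure, this comes down to the uniqueness of conformal measures. Case (i) is Proposition \ref{propositionescape}. In case (ii) we have seen that $C_\delta(K)=0$, and every $g\in G$ is a conformal map of $K$ onto itself. So $\nu=\mu$ by Theorem \ref{theoremsymmetry}(ii) and (G1).

In case (iii), let $f$ be the rational map, and regard $K$ as a subset of the unit sphere in $\R^3$. There is a unique probability measure $\mu$ on $K$ such that
\begin{equation}
\label{rational}
\mu(f(A))=\int_A|f'|^\delta\dee\mu\quad\text{whenever $f$ is injective on $A$},
\end{equation}
and it has full support. This is due to McMullen \cite{McMullen} for geometrically finite maps, and to Przytycki and Rivera-Letelier \cite{PRL} for topological Collet--Eckmann maps. In both classes (see the same papers), all but countably many $x\in K$ have arbitrarily small simply connected neighborhoods that iterates of $f$ map properly, with bounded degree, onto balls $B(f^n(x),\rho)$ of a fixed radius. The radius may depend on $x$. Let $W$ be the component of $f^{-n}(B(f^n(x),\rho/2))$ that contains $x$. The distortion theorem for maps of bounded degree gives $|(f^n)'|\lesssim1/\diam(W)$ on $W$. Hence $\mu(W)\gtrsim\diam(W)^\delta$, with a constant independent of $n$. So $C_\delta(K)=0$ by \eqref{polar}.

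The map $f:K\to K$ is open. By Theorem \ref{theoremsymmetry}(ii), $\nu$ satisfies \eqref{rational} for sets $A$ that contain no critical point. If $z\in K$ is critical, then $f$ has arbitrarily small Lipschitz constant on small balls around $z$. Thus $\nu(\{f(z)\})=0$ by Theorem \ref{theoremsymmetry}(i), and $z$ contributes zero to both sides of \eqref{rational}. Therefore $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollarylipschitz}]
The two sets have the same dimension $\delta$. For compact $F\subset K_1$, (P3) gives
\[
\frac{C_t(F)}{C_t(K_1)}\leq L^{2t}\,\frac{C_t(f(F))}{C_t(K_2)}\cdot
\]
By Lemma \ref{lemmaratio} and Theorem \ref{theoremlimit}, $\mu_1(\Int_{K_1}F)\leq L^{2\delta}\mu_2(f(F))$. Applying this to shrinking neighborhoods of a compact set shows that $f_*\mu_1\leq L^{2\delta}\mu_2$. The other inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremIFS}]
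The first assertion follows from Propositions \ref{propositionresidue} and \ref{propositionIFS}. It remains to compare $J$ with \eqref{series} for a Gauss IFS. For $a<b$, changing variables by $\phi_a$ and $\phi_b$ gives
\[
\int_{[a]}\int_{[b]}|x-y|^{-\delta}\dee\mu(y)\dee\mu(x)\asymp(ab)^{-\delta}\iint(b-a+y-x)^{-\delta}\dee\mu(y)\dee\mu(x).
\]
If $b-a\geq2$, then the last integral is $\asymp(b-a)^{-\delta}$. If $b-a=1$, then it equals
\[
J_1\df\iint(1-x+y)^{-\delta}\dee\mu(y)\dee\mu(x)\geq2^{-\delta}.
\]
So it is enough to show that $J_1<\infty$ when \eqref{series} converges. The part of $J_1$ with $x\leq1/2$ is finite. The other part is present only if $1\in E$. Substituting $x=\phi_1(z)$, so that $1-x\asymp z$, shows that it is comparable to
\[
\iint(z+y)^{-\delta}\dee\mu(y)\dee\mu(z)\asymp\sum_{a,b\in E}\big(ab(a+b)\big)^{-\delta}.
\]
The terms with $a\neq b$ are dominated by those of \eqref{series}. The terms with $a=b$ sum to at most $\sum_{a\in E}a^{-2\delta}<\infty$.
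\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremprime}]
By Lemma \ref{lemmatwothirds} we have $\delta>2/3$, so the IFS is strongly regular. Write $b=a+n$. Since $a+n\geq\sqrt{an}$, the series \eqref{series} is at most
\[
\sum_{a,n\geq1}(an)^{-3\delta/2}<\infty.
\]
Theorem \ref{theoremIFS} now gives the result, with $\kappa=1/(\delta\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremKleinian}]
If $\delta>2k/3$, combine Propositions \ref{propositionresidue} and \ref{propositionKleinian}. If $\delta\leq2k/3$, then Lemmas \ref{lemmalower} and \ref{lemmaupper} give $C_{\delta-\eta}(K)\asymp1/\varphi(1/\eta)$.
\end{proof}

\end{document}
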